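\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\congest}{\mathcal{CONGEST}}
\newcommand{\Take}{\textsc{Take}}

\title{Dynamic Orientations of Sparse Distributed Networks:\\
A First-In-First-Out Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brodal and Fagerberg (BF) showed in 1999 how to orient a dynamic graph of
arboricity $\alpha$ with outdegree $O(\alpha)$, using an asymptotically optimal
number of edge flips. Their algorithm may let outdegrees grow very large in the
middle of an update. Kaplan and Solomon removed this defect in 2018, and obtained
a distributed algorithm that maintains outdegree $\Delta=\Omega(\alpha)$ with
$O(\Delta)$ local memory and optimal amortized message complexity. Their algorithm
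explores a subgraph around the update, synchronizes its processors, and reorients
it by a parallel peeling procedure.

We give a short proof of their theorem that needs none of these stages. Every
processor keeps a queue of $\Delta$ cells. When it receives an edge, it puts the
edge at the back of the queue, and passes the edge at the front, if there is one,
to its other endpoint. The memory bound holds by construction, and a flip costs
one message. The optimal bound on the number of flips follows from two counting
inequalities, with no potential function.
\end{abstract}

\section{Introduction}

\subsection{The dynamic distributed setting}
We use the model of Kaplan and Solomon \cite{KS18}. The network is a simple graph
on at most $n$ vertices, initially without edges. An \emph{update} inserts or
deletes an edge, inserts an isolated vertex, or deletes a vertex together with its
edges. It wakes up only the updated vertex, or the two endpoints of the updated
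edge (the \emph{local wakeup model}). Neighboring processors then exchange
messages of $O(\log n)$ bits in synchronous rounds (the $\congest$ model), and the
next update arrives after they have finished. A processor can address any neighbor
whose identifier it holds, but it need not hold the identifiers of all its
neighbors.

There are three quality measures. The \emph{amortized message complexity} and the
\emph{amortized update time} are the numbers of messages and of communication
rounds per update, averaged over the sequence. The \emph{local memory usage} is
the largest number of $O(\log n)$-bit words that a processor ever holds.

\subsection{Edge orientations of sparse networks}

\subsubsection{Centralized networks}
A graph has \emph{arboricity} at most $\alpha$ if every nonempty vertex set $U$
spans at most $\alpha(|U|-1)$ edges. An update sequence is \emph{arboricity
$\alpha$ preserving} if this holds after each update. A \emph{$\Delta$-orientation}
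directs the edges so that no outdegree exceeds $\Delta$, and a \emph{flip} reverses
one edge. Given such an orientation, the graph can be stored as lists of at most
$\Delta$ out-neighbors per vertex.

Brodal and Fagerberg \cite{BF99} maintain a $\Delta$-orientation by repeatedly
flipping all the outgoing edges of a vertex whose outdegree is too large. Their
algorithm is optimal in the following sense. Let $G_0,G_1,\ldots$ be the graphs
produced by a finite update sequence. A \emph{reference $\delta$-orientation} is
any choice of a $\delta$-orientation $D_i$ of each $G_i$; it may depend on future
updates. It makes one flip for each $i$ and each edge that has opposite directions
in $D_{i-1}$ and $D_i$. If $t$ updates admit a reference $\delta$-orientation with
$f$ flips, and $\Delta$ exceeds $\delta$ by a suitable constant factor, then the BF
algorithm makes $O(t+f)$ flips. As in \cite{BF99,KS18}, we call a total cost of
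$O(t+f)$ against every such reference \emph{optimal}. For $\delta=2\alpha$ one can
always achieve $f=O(t\log n)$. Better references are now known; see
App.~\ref{app:more}.

\subsubsection{Distributed networks}
The BF algorithm does not suit processors with little memory: already for
arboricity $2$, an outdegree may reach $\Omega(n/\Delta)$ before an update is
complete \cite{KS18}. The main theorem of Kaplan and Solomon
\cite[Theorem~2.2]{KS18} overcomes this. For any $\Delta=\Omega(\alpha)$, it
provides a $\congest$ algorithm that maintains a $\Delta$-orientation under edge
and vertex updates, with $O(\Delta)$ local memory and optimal amortized message
complexity. The amortized update time obeys the same bound, and for
$\Delta=O(\alpha)$ both are $O(\log n)$.

Their proof has several parts. When a vertex overflows, the algorithm explores the
vertices of high outdegree reachable from it and builds a BFS tree on the explored
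subgraph. A convergecast and a timed broadcast make the processors of this subgraph
start together. They then reorient it by a cascade of ``anti-resets'', a variant of
the peeling procedure of Barenboim and Elkin \cite{BE10}. The analysis shows that
the messages of the peeling decay geometrically, that a constant fraction of the
explored edges is flipped, and that each cascade as a whole lowers a potential
function. We are not aware of another proof of the theorem.

\begin{question}\label{q}
Can the same guarantees be obtained by flipping one edge at a time, where each
processor chooses the next edge by looking only at its own memory?
\end{question}

\noindent{\bf Our contribution.~}
We answer Question~\ref{q} positively, and thereby reprove the theorem of
\cite{KS18} in full (Theorem~\ref{main}). In our algorithm a vertex holds on to an
edge until it has received $\Delta$ further edges, and then passes it to the other
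endpoint. An insertion thus starts a single walk through the network, which needs
no coordination.

The analysis rests on two facts. First, an edge moves back and forth between its
endpoints, so it agrees with the reference in every second stay, except when the
reference flips it. Second, at most $\delta$ of the $\Delta$ cells of a queue agree
with the reference at any moment, and all stays have the same length when measured
in received edges. Hence the agreeing stays number at most a $\delta/\Delta$
fraction of the steps. For $\Delta>2\delta$, the two facts are compatible only if
there are $O(t+f)$ steps. The proof is self-contained.

\medskip
\noindent{\bf Sources of the ideas.~}
The first-in-first-out rule is not new. The closest orientation algorithm is that
of Berglin and Brodal \cite{BB17}, which also keeps the outgoing edges in queues
and flips the oldest one. It makes each flip at a vertex of globally maximum
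outdegree, and a potential function yields worst-case bounds with outdegree
$O(\alpha+\log n)$. If vertices are viewed as buckets and edges as keys, our walk
is an eviction chain of cuckoo hashing \cite{PR04}, with the ``queue-kicking''
policy that Kuszmaul \cite{Kus16} studied experimentally and attributes also to
Ross. Marques Domingues, Nguyen and Solomon \cite{DNS26} repair orientations of
distributed networks by a single \emph{random} walk. Their bounds hold for each
update, but only in outerplanar and, more generally, $K_{2,r}$-minor-free graphs.

The comparison with a reference orientation is due to \cite{BF99}, and so is
Lemma~\ref{ref}, whose short proof we include. Comparing a queue with a smaller
offline memory also recalls the paging analysis of Sleator and Tarjan \cite{ST85}.
The linked lists in Section~\ref{sec:dist} come from \cite{KS18}. What we add is
the counting argument of Lemma~\ref{count}, which shows that the purely local
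queue rule is optimal.

\section{Low Outdegree Orientations with Low Local Memory}
We describe the algorithm in the centralized setting (Section~\ref{sec:alg}),
bound its cost (Section~\ref{sec:count}), and then run it in a network
(Section~\ref{sec:dist}).

\subsection{A centralized algorithm with one queue per vertex}\label{sec:alg}
Each vertex $v$ has a queue $Q_v$ of exactly $\Delta$ cells, all blank when $v$ is
created. An edge directed from $v$ to $w$ is recorded by a cell of $Q_v$ that holds
$w$. The algorithm has one procedure, by which $v$ \emph{takes} the edge $(v,w)$.
We call the execution of its first two lines a \emph{step} of $v$.

\begin{quote}
$\Take(v,w)$:
\begin{enumerate}
\item Add a cell holding $w$ at the back of $Q_v$.
\item Remove the front cell of $Q_v$.
\item If the removed cell holds a vertex $x$, call $\Take(x,v)$.
\end{enumerate}
\end{quote}
If the removed cell holds $x$, we say that this step \emph{flips} the edge $(v,x)$.
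When an edge $(u,v)$ is inserted, we call $\Take(u,v)$, where $u$ is the endpoint
with the smaller identifier. When an edge is deleted, on its own or with one of its
endpoints, its cell becomes blank \emph{and keeps its place in the queue}.

Between steps, every edge occupies exactly one cell, apart from at most one edge
that is about to be taken. We regard that edge as directed out of the vertex that
will take it. So the outdegrees are at most $\Delta+1$ at all times, and at most
$\Delta$ once an update is complete.

A vertex may flip an edge even though its queue has blank cells. In return, each
step of $v$ advances every cell of $Q_v$ by exactly one position, which gives the
following.

\begin{observation}\label{obs}
After the step in which $v$ takes an edge, $v$ flips this edge in its $\Delta$-th
subsequent step, unless the edge is deleted first.
\end{observation}

\subsection{Counting the steps}\label{sec:count}

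\begin{lemma}\label{count}
Suppose that an update sequence with $t$ edge insertions admits a reference
$\delta$-orientation with $f$ flips, and let $\Delta>2\delta$. Then the algorithm
completes every update, and makes at most $\frac{2\Delta}{\Delta-2\delta}(t+f)$
steps in total. For $\Delta\ge3\delta$ this is at most $6(t+f)$.
\end{lemma}

\begin{proof}
Consider any finite prefix of the execution. Let it consist of $S$ steps, of which
$F$ flip an edge. Every step is caused by an insertion or by a flip, so
$S\le t+F$. We treat a reinserted edge as a new edge. While the $i$-th update is
being handled, the reference is $D_i$.

A \emph{stay} of an edge $e$ at $v$ is the period from a step in which $v$ takes
$e$ to the next step in which $v$ flips $e$, both within the prefix. There are
exactly $F$ stays, one for each flip. A stay of $e$ at $v$ is \emph{good} if the
reference directs $e$ out of $v$ throughout the stay. Let $g$ be the number of good
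stays. We claim that
\[
\text{(a)}\quad F\le 2(g+f)+t,
\qquad\qquad
\text{(b)}\quad \Delta g\le\delta S .
\]

For (a), note that the stays of an edge $e$ alternate between its two endpoints.
Group them into disjoint pairs of consecutive stays, with at most one stay left
over. If the reference does not flip $e$ between the start and the end of a pair,
then one of the two stays is at the tail of $e$ in the reference, and is good.
Different pairs of the same edge are disjoint in time. Hence, over all edges, there
are at most $g+f$ pairs and at most $t$ leftover stays.

For (b), let every step of a vertex $v$ give one token to each edge that is in
$Q_v$ just before the step and is directed out of $v$ in the reference. A step
gives at most $\delta$ tokens. By Observation~\ref{obs}, an edge collects $\Delta$
tokens in each of its good stays.

Together, these inequalities give
\[
S\;\le\; t+F\;\le\; 2(t+f)+2g\;\le\; 2(t+f)+\frac{2\delta}{\Delta}\,S ,
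\]
which rearranges to the stated bound. Since the bound holds for every finite
prefix, the execution is finite.
\end{proof}

Lemma~\ref{count} already gives optimality. For the logarithmic bound we need one
reference with few flips. It is used only in the analysis.

\begin{lemma}[Brodal and Fagerberg \cite{BF99}]\label{ref}
Every arboricity $\alpha$ preserving sequence admits a reference
$2\alpha$-orientation that makes at most $\log_2 n$ flips per edge insertion, and
none in other updates. Here $n$ may be taken to be the current number of vertices.
\end{lemma}

\begin{proof}
Only an edge insertion can raise an outdegree. Just before $(u,v)$ is inserted, let
$B_j$ be the set of vertices reachable from $u$ by a directed path with at most $j$
edges. If all vertices of $B_j$ have outdegree $2\alpha$, then $B_{j+1}$ spans at
least $2\alpha|B_j|$ edges. It spans at most $\alpha|B_{j+1}|$ edges, so
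$|B_{j+1}|\ge2|B_j|$. As $|B_0|=1$, this cannot happen for all
$j\le\lfloor\log_2 n\rfloor$. Thus some directed path with at most $\log_2 n$ edges
(possibly none) leads from $u$ to a vertex of outdegree below $2\alpha$. Flip a
shortest such path. Now $u$ has outdegree below $2\alpha$ and no outdegree exceeds
$2\alpha$, so we may direct the new edge out of $u$.
\end{proof}

\subsection{The distributed implementation}\label{sec:dist}
Processor $v$ stores $Q_v$. The call $\Take(x,v)$ in line~3 is a message from $v$
to its neighbor $x$, containing the identifier of $v$. Nothing remains to be done
after this call, so $v$ keeps no record of it. When an edge is inserted or deleted,
both endpoints wake up, and each blanks any cell of its queue that holds the other.
After an insertion, the endpoint with the smaller identifier then makes the first
step. Every step sends at most one message, and every communication round carries a
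message. Therefore the number of steps bounds both the number of messages and the
number of rounds.

\medskip
\noindent{\bf Vertex updates.~}
A new vertex starts with a blank queue. The deletion of a vertex $x$ does not wake
its in-neighbors, so their cells that hold $x$ become \emph{stale}. No action is
required. When a stale cell is removed, the message to $x$ has no link to travel on
and is lost, so the walk ends just as it would at a blank cell. This is so even if
the identifier of $x$ is reused, since a processor blanks the stale cell as soon as
an edge to the new $x$ is inserted. With stale cells read as blank, the execution
is exactly that of Section~\ref{sec:alg}.

If the queues are required to list the current out-neighbors and nothing else,
stale cells can be avoided at a constant factor in cost. For this we assume, as in
\cite[Section~2.2.2]{KS18}, that a deleted link remains usable until the update is
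complete, and we chain the in-neighbors of each vertex $x$ in a doubly linked list.
Vertex $x$ stores the first member, and a member $u$ stores its predecessor and
successor in the cell of $Q_u$ that holds $x$. To join, $u$ notifies $x$, which
makes $u$ the first member and introduces $u$ and the former first member to each
other. To leave, $u$ sends its predecessor and successor to $x$, which informs both
of them and corrects its own pointer if $u$ was first. Either operation takes
$O(1)$ messages and rounds. A step performs one join and at most one leave, one
after the other, before the walk continues. An edge deletion performs one leave. A
deleted vertex deletes its edges one by one, finding the outgoing ones in its queue
and the incoming ones at the head of its list. At most $t$ edges are ever deleted,
so $S$ steps now cost $O(S+t)$ messages and rounds, and each cell still occupies
$O(1)$ words.

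\medskip
With either treatment of vertex deletions we obtain the theorem of Kaplan and
Solomon.

\begin{theorem}\label{main}
Let $\alpha\ge1$ and $\Delta\ge6\alpha$ be integers. There is a deterministic
algorithm in the $\congest$ model that maintains a $\Delta$-orientation under every
arboricity $\alpha$ preserving sequence of edge and vertex updates, starting from
the empty graph, with the following guarantees.
\begin{enumerate}
\item At all times the outdegrees are at most $\Delta+1$ and the local memory usage
is $O(\Delta)$.
\item The amortized message complexity and update time are optimal: if the sequence
has $t$ edge insertions and admits a reference $\delta$-orientation with $f$ flips,
for some $\delta\le\Delta/3$, then the total numbers of messages and rounds are
$O(t+f)$.
\item The amortized message complexity and update time are $O(\log n)$.
\end{enumerate}
In particular, $\Delta=6\alpha$ gives an $O(\alpha)$-orientation with $O(\alpha)$
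local memory and $O(\log n)$ amortized message complexity and update time.
\end{theorem}

\begin{proof}
The first item holds by construction. The second is Lemma~\ref{count}, as the
numbers of messages and rounds are linear in the number of steps. The third follows
from the second by using the reference of Lemma~\ref{ref}, for which
$\delta=2\alpha\le\Delta/3$ and $f\le t\log_2 n$. The same reference shows that
every update terminates.
\end{proof}

\noindent{\bf Remarks.~}
The memory bound is optimal in the same sense as in \cite{KS18}: it is proportional
to the space needed to list $\Delta$ out-neighbors. Lists of length $\alpha$ cannot
be avoided by any orientation, since $K_{2\alpha}$ has arboricity $\alpha$ and its
average outdegree is $\alpha-\frac12$.

Like the theorem it reproves, Theorem~\ref{main} concerns amortized cost. Kaplan
and Solomon also outline, separately and without details, a modification with
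$O(\log n)$ rounds in the worst case. We make no worst-case claim about the length
of a walk.

\appendix
\section{More on Reference Orientations}\label{app:more}
By Theorem~\ref{main}(2), any better reference improves the bounds for the same
algorithm, just as it does for the algorithms of \cite{BF99,KS18}. The results
below concern edge updates, and none of them is used in our proof.

Kowalik \cite{Kow07} obtained outdegree $O(\alpha\log n)$ with $O(1)$ amortized
flips, and He, Tang and Zeh \cite{HTZ14} gave a tradeoff between this bound and
that of Lemma~\ref{ref}. Hiken and Wein \cite{HW26} recently achieved outdegree
$5\alpha-2$ with $O(\alpha\log\log n)$ amortized flips. Marques Domingues, Erman,
Nguyen and Solomon \cite[Theorem~1.1]{DENS26} then showed that, for every fixed
$k\ge1$, each arboricity $\alpha$ preserving sequence has a reference of outdegree
$O_k(\alpha)$ with $O_k(\log^{(k+1)}n)$ flips per update, where $\log^{(j)}$ is the
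$j$-fold iterated logarithm. Consequently, for a suitable $\Delta=O_k(\alpha)$, the
queue algorithm has amortized message complexity and update time
$O_k(\log^{(k+1)}n)$ on such sequences.

\begin{thebibliography}{99}

\bibitem{BE10}
L.~Barenboim and M.~Elkin.
Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams
decomposition. \emph{Distributed Computing} 22, 2010.

\bibitem{BB17}
E.~Berglin and G.~S. Brodal.
A simple greedy algorithm for dynamic graph orientation.
In \emph{Proc.\ ISAAC}, LIPIcs 92, 12:1--12:12, 2017.

\bibitem{BF99}
G.~S. Brodal and R.~Fagerberg.
Dynamic representations of sparse graphs. In \emph{Proc.\ WADS}, 1999.

\bibitem{HTZ14}
M.~He, G.~Tang, and N.~Zeh.
Orienting dynamic graphs, with applications to maximal matchings and adjacency
queries. In \emph{Proc.\ ISAAC}, 2014.

\bibitem{HW26}
S.~Hiken and N.~Wein.
Dynamic edge orientation on low-arboricity graphs: Breaking the $\log n$ barrier.
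arXiv:2611.10161, 2026.

\bibitem{KS18}
H.~Kaplan and S.~Solomon.
Dynamic representations of sparse distributed networks: A locality-sensitive
approach. arXiv:1802.09515, 2018.

\bibitem{Kow07}
{\L}.~Kowalik.
Adjacency queries in dynamic sparse graphs.
\emph{Information Processing Letters} 102, 2007.

\bibitem{Kus16}
W.~Kuszmaul.
Fast concurrent cuckoo kick-out eviction schemes for high-density tables.
arXiv:1605.05236, 2016.

\bibitem{DENS26}
G.~Marques Domingues, D.~Erman, M.~H. Nguyen, and S.~Solomon.
Dynamic edge orientation in iterated logarithmic time. arXiv:2612.13679, 2026.

\bibitem{DNS26}
G.~Marques Domingues, M.~H. Nguyen, and S.~Solomon.
Dynamic edge orientation via random walks: From trees to outerplanar graphs and
beyond. arXiv:2608.24776, 2026.

\bibitem{PR04}
R.~Pagh and F.~F. Rodler.
Cuckoo hashing. \emph{Journal of Algorithms} 51, 2004.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan.
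Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM} 28, 1985.

\end{thebibliography}
\end{document}
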